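# Horseshoes at a reversible bifocus: Devaney's theorem without a Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devaney proved in 1976 that a transverse homoclinic orbit to a Hamiltonian saddle-focus is accumulated by horseshoes. We prove the same for every real-analytic reversible vector field in dimension four. No first integral, genericity or transversality is assumed, only that the stable and unstable manifolds do not coincide along the orbit. The proof rests on a dichotomy. Near a non-degenerate symmetric loop, either there is an analytic first integral, or there are hyperbolic horseshoes of two different indices joined in a $C^1$-robust heterodimensional cycle. For $C^\infty$ systems the second alternative holds outside a set of infinite codimension.

## 1. Introduction

Let $f$ be a vector field on a four-manifold, for instance $\mathbb R^4$. We assume that $f$ is *reversible*: $R_*f=-f$ for a smooth involution $R$ with two-dimensional fixed set. When $f$ is called analytic, $R$ is analytic too. Let $O\in\operatorname{Fix}R$ be a *bifocus* (saddle-focus), that is, an equilibrium with eigenvalues $\pm\alpha\pm i\omega$, where $\alpha,\omega>0$.

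Let $\gamma$ be an orbit homoclinic to $O$, and put $\Gamma=\gamma\cup R\gamma\cup\{O\}$. The orbit is *symmetric* if $R\gamma=\gamma$. It is *non-degenerate* if the tangent spaces of $W^u(O)$ and $W^s(O)$ along it share only the flow direction.

An *$N$-horseshoe* is a compact subset of a cross-section on which the first return map is topologically **conjugate** to the two-sided full shift $\sigma_N$ on $N$ symbols, with bounded return time. It lies in a set $U$ if its flow orbits do. If it is uniformly hyperbolic, its *index* is the dimension of its unstable bundle.

### Previous results

In the Hamiltonian case, Devaney [D1] found $N$-horseshoes for all $N$ near a non-degenerate loop, and Lerman [Le] treated nearby energy levels. For a class of Hamiltonian systems, Buffoni and Séré [BS] obtained chaotic behaviour by variational methods without transversality.

A reversible system need not have a first integral. Orbits can then drift in the direction that would otherwise be the energy, and Devaney's argument fails. Near a non-degenerate symmetric loop, the following was known.

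* There are families of symmetric periodic orbits (Devaney [D2]) and infinitely many symmetric homoclinic orbits (Härterich [Ha]).
* Near a symmetric homoclinic tangle of periodic orbits, heterodimensional cycles and hyperbolic horseshoes appear *after a $C^1$-small perturbation* (Homburg and Lamb [HL]).
* A return map has an invariant set semi-conjugate to the one-sided shift (Barrientos, Raibekas and Rodrigues [BRR]). The return time on this set is unbounded.
* The flow has positive topological entropy (Homburg, Lamb and Turaev [HLT]).

The last result, proved for symmetric homoclinic tangles in any dimension, is the strongest that needs no perturbation. Its authors stress that it gives no finite-type shift dynamics. They point out that the reversible skew products they use can have no non-symmetric periodic orbit at all.

Three questions are posed in [BRR]. Are there non-symmetric periodic or homoclinic orbits near $\gamma$? Is there a semi-conjugacy with the two-sided shift? Can one obtain a conjugacy on a partially hyperbolic set, such as a horseshoe times the identity?

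### New results

In a cross-section through a point of $\gamma$, the manifolds $W^u(O)$ and $W^s(O)$ determine two arcs through that point. We say that they *coincide along $\gamma$* if these arcs agree near the point. In that case $\gamma$ belongs to a one-parameter family of homoclinic orbits.

**Theorem A.** *Let $f$ be analytic. Let $\gamma$ be any homoclinic orbit to $O$, possibly degenerate or non-symmetric, along which $W^u(O)$ and $W^s(O)$ do not coincide. Then every neighbourhood of $\Gamma$ contains an $N$-horseshoe for every $N\ge2$, and infinitely many non-symmetric periodic orbits.*

The hypothesis on $\gamma$ cannot be dropped. The system
$$\dot A=i\omega A+B,\qquad \dot B=i\omega B+A-2|A|^2A$$
on $\mathbb C^2$ is reversible under $(A,B)\mapsto(\bar A,-\bar B)$. It has a bifocus with the homoclinic orbits $A=e^{i(\omega t+\phi)}\operatorname{sech}t$. It is a central force problem in a rotating frame, so it has no horseshoe.

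The next theorem determines which kind of horseshoe occurs. Near $O$ the flow has a complex-valued first integral. Transporting its level curves from the two ends of $\gamma$ gives two line fields on a cross-section. We denote by $\kappa$ the Frobenius obstruction to integrability of the plane field they span. It is a function germ at the point where $\gamma$ meets the section, defined precisely in §3.

**Theorem B.** *Let $f$ be $C^\infty$ or analytic, and let $\gamma$ be symmetric and non-degenerate. Let $N\geq2$ and let $U$ be any neighbourhood of $\Gamma$.*

**(I)** *If $\kappa\equiv0$, then $f$ has a first integral near $\Gamma$, as regular as $f$, whose only critical point is $O$. The return map has an invariant set in $U$ on which it is conjugate to $\sigma_N\times\mathrm{id}_{[0,1]}$.*

**(II)** *If the Taylor series of $\kappa$ is non-zero, then $U$ contains hyperbolic $N$-horseshoes $K_1,K_2$ of indices $1$ and $2$ with*
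$$W^u(K_1)\cap W^s(K_2)\ne\emptyset,\qquad W^u(K_2)\cap W^s(K_1)\neq\emptyset .$$
*The horseshoes and both intersections persist for all vector fields $C^1$-close to $f$, reversible or not.*

*In both cases the invariant sets are partially hyperbolic with three one-dimensional bundles, and $U$ contains infinitely many non-symmetric periodic orbits. If $f$ is analytic, exactly one of the two conclusions holds.*

In particular, an analytic system with no hyperbolic periodic orbit near such a loop must have an analytic first integral. Vanishing of the Taylor series of $\kappa$ is a condition of infinite codimension (Remark 4).

With the regularity assumed in [BRR] we prove a weaker statement, by adapting the steering argument of [HLT].

**Theorem C.** *Let $f$ be $C^2$, and let $\gamma$ be symmetric and non-degenerate. For every $N\ge2$, every neighbourhood of $\Gamma$ contains a compact partially hyperbolic invariant set of a first return map, with bounded return time, that has $\sigma_N$ as a topological factor.*

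Theorem C answers the second question of [BRR] in full. Theorem B gives the non-symmetric periodic orbits and the conjugacies sought in the first and third, for all analytic systems and for $C^\infty$ systems outside a set of infinite codimension. We do not decide whether horseshoes always exist in finite smoothness, or when $\kappa$ is flat but not zero. Theorem C does not settle this, since a factor map need not lift periodic points.

**An application.** Stationary solutions of a two-component reaction–diffusion system satisfy the reversible equation $Dy''+F(y)=0$, $y\in\mathbb R^2$. Suppose that $F$ is analytic, $F(y_0)=0$, and $D^{-1}F'(y_0)$ has non-real eigenvalues. By Theorem A, any pulse asymptotic to $y_0$ either lies in a one-parameter family of pulses distinct modulo translation, or forces horseshoes of stationary patterns. This applies to the pulses born in a subcritical Turing bifurcation [IP], whose non-degeneracy cannot be detected at any order of the normal form.

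**Idea of the proof.** If $\kappa$ is not flat, the best approximate first integral changes on each excursion along $\gamma$ by an amount with a non-removable polynomial leading term. Recurrent orbits sample this polynomial on the branches of a logarithmic spiral, and these branches are algebraically independent. So two itineraries have linearly independent drifts. By reversibility the drifts form a group, and suitable integer combinations have attracting or repelling zeros. These zeros produce the horseshoes.

The other tools are classical: cross-form maps [Sh], contraction in sequence space as in the anti-integrable limit [AA], and the blender mechanism [BD].

## 2. The passage near the equilibrium

**Lemma 1 (known normal form).** *If $f$ is $C^\infty$ or analytic, there are coordinates $(u,s)\in\mathbb C^2$ near $O$, of the same class, in which*
$$R(u,s)=(s,u),\qquad \dot u=\lambda(us)\,u,\qquad \dot s=-\lambda(us)\,s. \tag{1}$$
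*Here $\lambda$ is a complex-valued $C^\infty$, respectively real-analytic, function with $\lambda(0)=\alpha+i\omega$. If $f$ is $C^2$, then (1) holds in $C^1$ coordinates with constant $\lambda$.*

*Proof.* First make $R$ linear. Choose a complex linear coordinate $u$ with eigenvalue $\alpha+i\omega$ and put $s=u\circ R$. Since $\alpha\pm i\omega$ are linearly independent over $\mathbb R$, the resonant terms in $\dot u$ and $\dot s$ are $u$, respectively $s$, times monomials in $us$ and $\overline{us}$. Formal normalization can be done equivariantly, and reversibility then forces the form (1).

In the $C^\infty$ case, realize the formal series $\lambda$ by a smooth function and apply the equivariant Sternberg–Chen theorem [BK]. It states that an equivariant formal conjugacy between hyperbolic reversible germs gives an equivariant smooth conjugacy.

In the analytic case, the normal form of a reversible four-dimensional saddle-focus is reached by a convergent transformation [DL]. This is also a case of Bruno's theorem [Br], since there are no small divisors and (1) satisfies his condition A. To get equivariance, work in the normalizing coordinates and let $R_0=DR(O)$. The map $R$ reverses $f$, so it reverses the semisimple part of $f$, which is the linear field $Df(O)$. Hence $\Theta=\frac12(\mathrm{id}+R_0R)$ commutes with the linear flow and satisfies $\Theta R=R_0\Theta$. The field $\Theta_*f$ has only resonant terms and is $R_0$-reversible, so it has the form (1).

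In the $C^2$ case, Belitskii's theorem [Be] gives a $C^1$ linearization $\Theta$ tangent to the identity. It applies because no real part of an eigenvalue is the sum of a positive and a negative one. Replace $\Theta$ by $\frac12(\Theta+R\Theta R)$. ∎

Multiplying $u$ and $s$ by the same complex constant preserves the form (1). We may thus assume that the chart contains $\{|u|,|s|\le2\}$ and that $\operatorname{Re}\lambda>0$ there. The function $z=us$ is a local first integral.

Consider the sections $\Sigma^{in}=\{|s|=1\}$ and $\Sigma^{out}=\{|u|=1\}$, restricted to small $|z|$. On both we use coordinates $(x,z)$, with $x=\arg s$ on $\Sigma^{in}$ and $x=\arg u$ on $\Sigma^{out}$. Then $R$ exchanges points with equal coordinates. The local stable and unstable manifolds are given by $z=0$.

The passage from $\Sigma^{in}$ to $\Sigma^{out}$ takes time $-\log|z|/\operatorname{Re}\lambda(z)$. It is therefore the map
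$$L(x,z)=(\Psi(z)-x,\ z),\qquad \Psi(z)=\arg z-\rho(z)\log|z| \pmod{2\pi},\tag{2}$$
where $\rho=\operatorname{Im}\lambda/\operatorname{Re}\lambda$. Put $\rho_0=\rho(0)=\omega/\alpha>0$.

The following lemma reduces Theorem A to Theorem B.

**Lemma 2.** *Under the hypotheses of Theorem A, every neighbourhood of $\Gamma$ contains a non-degenerate symmetric homoclinic orbit.*

*Proof.* Let $(x(t),z(t))$ parametrize the arc of $W^u(O)$ in $\Sigma^{in}$ that meets $\gamma$ at $t=0$. The function $z(t)$ is analytic, vanishes at $0$, and is not identically zero. So $z(t)=t^k\tilde z(t)$ with $k\geq1$ and $\tilde z(0)\neq0$.

For small $t>0$ let $\chi(t)$ be a continuous real lift of $\Psi(z(t))-2x(t)$. Then
$$\chi'(t)=-k\rho_0/t+O(|\log t|).$$
Hence there are $t_j\downarrow0$ with $\chi(t_j)\in2\pi\mathbb Z$, $\chi'(t_j)\ne0$ and $z'(t_j)\neq0$.

At $t=t_j$, formula (2) shows that the exit point is the $R$-image of the entry point. The corresponding orbit $\gamma_j\subset W^u(O)$ is therefore symmetric, and so homoclinic. It follows $\gamma$, passes near $O$, and then follows $R\gamma$. Thus it lies in the given neighbourhood for large $j$.

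Near its exit point, $W^u(O)$ and $W^s(O)$ cut $\Sigma^{out}$ in the arcs $(x(t)+\chi(t),z(t))$ and $(x(t),z(t))$. Their tangent vectors $(x'+\chi',z')$ and $(x',z')$ are linearly independent at $t_j$. ∎

From now on $\gamma$ is symmetric and non-degenerate.

## 3. The global map and the obstruction $\kappa$

Scale $(u,s)$ so that $\gamma$ crosses both sections at $(x,z)=0$. Let $G:\Sigma^{out}\to\Sigma^{in}$ be the transition along $\gamma$, regarded as a germ of $(\mathbb R\times\mathbb C,0)$ to itself. If the flow takes a point $X$ to $X'$, it takes $RX'$ to $RX$. Hence
$$G\circ G=\mathrm{id}.$$

The symmetric orbit $\gamma$ meets $\operatorname{Fix}R$, and $f$ is not tangent to $\operatorname{Fix}R$ there. The orbits through nearby points of $\operatorname{Fix}R$ give a surface of fixed points of $G$.

Put $V=\partial_x$ and $W=G_*V$. Non-degeneracy means that $V(0)$ and $W(0)$ are linearly independent. In the smooth and analytic cases define
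$$\kappa=\det\big(V,W,[V,W]\big).$$

The map $DG(0)$ exchanges $V(0)$ and $W(0)$, so it has eigenvalues $\pm1$ on their plane. Since $G$ fixes a surface, $DG(0)$ acts as $+1$ on the quotient by this plane. Write $z=\nu(p+iq)$, with $|\nu|=1$ chosen so that the plane is $\ker dq$.

A *height* is a real function $h(z)=q+O(|z|^2)$. Given a height, we use $(p,h)$ as coordinates in the $z$-plane and write $G(x,p,h)=(x',p',h')$. At $0$ we have $\partial p'/\partial x\neq0$ and $dh'=dh$. So $(p,p',h)$ are coordinates on $\Sigma^{out}$ near $0$, and
$$x=Y(p,p',h),\qquad h'=h+g(p,p',h),$$
where $Y(0)=0$, $g(0)=0$ and $dg(0)=0$. Because $G$ is an involution,
$$x'=Y(p',p,h'),\qquad g(p',p,h')=-g(p,p',h).\tag{3}$$
In this chart $G$ is the map $(p,p',h)\mapsto(p',p,h+g)$.

The first return map to a small piece of $\Sigma^{out}$ is $\Pi=L\circ G$, and $G\Pi G=\Pi^{-1}$. By (2) and (3), its orbits near $0$ are the sequences of points $(p_j,p_{j+1},h_j)$ satisfying
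$$\begin{aligned}\Psi(p_j,h_j)&=Y(p_j,p_{j-1},h_j)+Y(p_j,p_{j+1},h_j)\pmod{2\pi},\\ h_{j+1}&=h_j+g(p_j,p_{j+1},h_j).\end{aligned}\tag{4}$$
If all these points are close enough to $0$, the corresponding flow orbit stays in $U$.

Below, $O(m)$ denotes a smooth function vanishing to order at least $m$ at $0$.

**Lemma 3.** *(a) If $\kappa\equiv0$, there is a height, as regular as $f$, with $g\equiv0$.*

*(b) If the Taylor series of $\kappa$ is non-zero, there is a height with $g=g_m+O(m+1)$, where $g_m$ is a homogeneous polynomial of degree $m\geq3$ satisfying*
$$g_m(p',p,h)=-g_m(p,p',h),\qquad \partial_p\partial_{p'}g_m\not\equiv0.\tag{5}$$

*Proof.* (a) By the Frobenius theorem there is a function $h$ with $Vh=Wh=0$, $h(0)=0$ and $dh(0)=dq$. It does not depend on $x$, so it is a height. The map $G$ exchanges $V$ and $W$, so it permutes the level surfaces of $h$. Thus $h\circ G=\iota\circ h$, where $\iota$ is a germ of an involution of the line with $\iota'(0)=1$. An increasing involution is the identity.

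(b) The field $V$ annihilates $p$ and $h$, while $W$ annihilates $p'$ and $h+g$. In the chart $(p,p',h)$ they are non-vanishing multiples of $\partial_{p'}$ and $\partial_p-\frac{g_p}{1+g_h}\partial_h$. So, up to a non-vanishing factor,
$$\kappa=\partial_{p'}\Big(\frac{g_p}{1+g_h}\Big).\tag{6}$$

Suppose $g=g_m+O(m+1)$ with $m\ge2$, allowing $g_m=0$. By (3), $g_m$ is antisymmetric in $(p,p')$. The right side of (6) equals $\partial_p\partial_{p'}g_m+O(m-1)$.

If $\partial_p\partial_{p'}g_m\equiv0$, antisymmetry gives $g_m=a(p',h)-a(p,h)$ with $a(p,h)=g_m(0,p,h)$. For the new height $h-a(p,h)$ we then have $g=O(m+1)$.

Start at $m=2$ and repeat. If the process never stopped, (6) would show that $\kappa$ is flat. It cannot stop at $m=2$, because an antisymmetric quadratic has no $pp'$ term. ∎

**Remark 4.** A reversible $C^\infty$-small perturbation of $f$, supported in two mirror-image flow boxes away from $O$, can conjugate $G$ by the germ
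$$(p,p',h)\mapsto(p,p',h+t\,p^{m-1}p'),\qquad t\text{ small}.$$
This adds $t(p^{m-1}p'-p'^{\,m-1}p)+O(m+1)$ to $g$. By (6), for each $m\ge3$ it changes the terms of degree $m-2$ of $\kappa$ and none of lower degree. So flatness of $\kappa$ imposes infinitely many independent conditions. A model for case (II) is $G(x,p,h)=(p,x,h+px(p-x))$.

## 4. The branches of the spiral are algebraically independent

For $\zeta=P+iH\neq0$ put $\Psi_0(\zeta)=\arg\zeta-\rho_0\log|\zeta|$ modulo $2\pi$. Its zero set is the logarithmic spiral
$$S=\{e^{(1+i\rho_0)t}:t\in\mathbb R\}.$$
Since $\partial_P\Psi_0(1)=-\rho_0\neq0$, near $1$ the spiral is an analytic graph $P=P_0(H)$, along which $\partial_P\Psi_0\ne0$.

Choose $\beta<1/4$ to be a power of $e^{-2\pi/\rho_0}$, so that $\beta S=S$. Take it so small that this graph is defined for $|H|<2\beta$ and satisfies $|P_0-1|<1/2$ there. Then
$$P_a(H)=\beta^aP_0(H/\beta^a),\qquad |H|<2\beta^{a+1},\quad a=0,1,2,\dots$$
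are disjoint branches of $S$, with $\partial_P\Psi_0\neq0$ along each.

**Lemma 5.** *For every $n$, the germs $H,P_0(H),\dots,P_n(H)$ at $H=0$ are algebraically independent over $\mathbb R$.*

*Proof.* We use induction on $n$, starting from the single function $H$. Suppose that a polynomial $Z$ satisfies $Z(H,P_0(H),\dots,P_n(H))\equiv0$. The function
$$F(P,H)=Z\big(H,P_0(H),\dots,P_{n-1}(H),P\big)$$
is analytic on the strip $|H|<2\beta^n$.

The curve $\zeta(t)=\beta^ne^{-(1+i\rho_0)t}$, $t>-\log2$, lies in this strip. For $t$ near $0$ it runs along the graph of $P_n$, where $F=0$. By analytic continuation, $F(\zeta(t))=0$ for all $t$.

The curve meets each line through the origin in a sequence of points converging to the origin. So $F$ vanishes on each such line within the strip, and $F\equiv0$. Applying the induction hypothesis to the coefficient of each power of $P$ gives $Z=0$. ∎

## 5. Orbits with a prescribed itinerary

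Fix a height and an integer $n$. Call $0,\dots,n$ *letters*, and put $I=[-\beta^{n+1},\beta^{n+1}]$ and $I'=\frac12I$. We use the maximum norm on products. The $C^1$ norm of a function means the larger of its supremum norm and its Lipschitz constant.

Rescale by $p_j=\varepsilon Q_j$ and $h_j=\varepsilon H_j$. Throughout, $\varepsilon\to0$ along the sequence defined by
$$\rho_0\log\varepsilon\equiv\arg\nu\pmod{2\pi}.$$
On compact sets where $Q+iH\ne0$ we have, in $C^1$,
$$z=\varepsilon\nu\,(Q+iH+O(\varepsilon)),\qquad (\rho(z)-\rho_0)\log\varepsilon=O(\varepsilon|\log\varepsilon|).$$
Hence $\Psi(\varepsilon Q,\varepsilon H)\to\Psi_0(Q+iH)$ in $C^1$. The functions $Y(\varepsilon\,\cdot)$ and $\hat g=\varepsilon^{-1}g(\varepsilon\,\cdot)$ tend to $0$ in $C^1$.

Suppose that $H_j\in I$, that $Q_{j\pm1}\in[0,2]$, and that $Q_j$ lies in a small fixed neighbourhood of $P_{a_j}(H_j)$ for some letter $a_j$. By the implicit function theorem, (4) is equivalent to
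$$\begin{aligned}Q_j&=P_{a_j}(H_j)+e_{a_j}(Q_{j-1},Q_{j+1},H_j),\\ H_{j+1}&=H_j+\hat g(Q_j,Q_{j+1},H_j),\end{aligned}\tag{7}$$
where $e_a\to0$ in $C^1$. Choose $r=r(\varepsilon)>0$ tending to $0$ such that $\hat g$ and all the $e_a$ have $C^1$ norm at most $r^2$.

For letters $a,b$, define the *box* $B_{ab}\subset\Sigma^{out}$, with coordinates $(\xi,\eta,H)\in[-2,2]^2\times I$, by
$$p=\varepsilon(P_a(H)+r\xi),\qquad p'=\varepsilon(P_b(H)+r\eta),\qquad h=\varepsilon H.$$
For small $\varepsilon$ the boxes are disjoint, and they shrink to the point $0$.

In the situation of Lemma 3(b), put $\delta=\varepsilon^{m-1}$. Define the *drift* $v_w$ of a word $w=a_0a_1\dots a_{\ell+1}$ by
$$v_{ab}(H)=g_m\big(P_a(H),P_b(H),H\big),\qquad v_w=\sum_{j=0}^{\ell-1}v_{a_ja_{j+1}}.$$
These are analytic functions that do not depend on $\varepsilon$.

**Lemma 6.** *Fix a word $w=a_0\dots a_{\ell+1}$ with $\ell\ge1$. Consider orbit segments $X_0,\dots,X_\ell$ of $\Pi$ with $X_j\in B_{a_ja_{j+1}}$, and write $X_0=(\xi,\eta,H)$ and $X_\ell=(\xi',\eta',H')$.*

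*For small $\varepsilon$, each $(\xi,\eta',H)\in[-2,2]^2\times I'$ determines exactly one such segment. As functions of these data, $\xi'$, $\eta$ and $H'-H$ tend to $0$ in $C^1$. In the situation of Lemma 3(b),*
$$(H'-H)/\delta\longrightarrow v_w(H)\quad\text{in }C^1 .$$
*The same statements hold with $(\xi,\eta',H')$ as data and $v_w(H')$ as the limit.*

*Proof.* Take as unknowns
$$t_j=Q_j-P_{a_j}(H_j),\qquad d_j=H_j-H_{j-1}\qquad(1\le j\le \ell),$$
all in $[-2r,2r]$. Together with the data they determine all the $H_j$ and $Q_j$, including $Q_0=P_{a_0}(H_0)+r\xi$ and $Q_{\ell+1}=P_{a_{\ell+1}}(H_\ell)+r\eta'$. Equations (7) become
$$t_j=e_{a_j}(Q_{j-1},Q_{j+1},H_j),\qquad d_j=\hat g(Q_{j-1},Q_j,H_{j-1}).$$
The right sides are $O(r^2)$ in $C^1$ as functions of the unknowns and the data. By the contraction principle there is a unique solution, and it is $O(r^2)$ in $C^1$.

For $1\le j\le\ell$, the box coordinates
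$$\xi_j=t_j/r,\qquad \eta_{j-1}=\big(t_j+P_{a_j}(H_j)-P_{a_j}(H_{j-1})\big)/r$$
are therefore $O(r)$ in $C^1$. In particular the segment lies in the required boxes.

Moreover $H_j\to H$ and $Q_j\to P_{a_j}(H)$ in $C^1$. In the situation of Lemma 3(b), $\hat g/\delta\to g_m$ in $C^1$. So $d_j/\delta\to v_{a_{j-1}a_j}(H)$ in $C^1$, and summing gives the limit. The proof with $H'$ prescribed is identical. ∎

**Cones.** Apply the lemma to all words with $\ell=1$, and let $\theta=\theta(\varepsilon)\to0$ bound the $C^1$ norms of $\xi'$, $\eta$ and $H'-H$. Let $\Delta$ denote either the components of a tangent vector, or the differences between two orbits passing through the same boxes. Then
$$|\Delta\xi'|,\ |\Delta\eta|,\ |\Delta H'-\Delta H|\le\theta M,\qquad M=\max(|\Delta\xi|,|\Delta\eta'|,|\Delta H|).\tag{8}$$
For $\theta<1/2$ this gives two implications:
$$\begin{aligned}\max(|\Delta\xi|,|\Delta H|)\le|\Delta\eta|&\ \Longrightarrow\ \max(|\Delta\xi'|,|\Delta H'|,|\Delta\eta|)\le2\theta|\Delta\eta'|,\\ \max(|\Delta\eta'|,|\Delta H'|)\le|\Delta\xi'|&\ \Longrightarrow\ \max(|\Delta\eta|,|\Delta H|,|\Delta\xi'|)\le2\theta|\Delta\xi|.\end{aligned}\tag{9}$$
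Indeed, the first hypothesis forces $M=|\Delta\eta'|$ and the second forces $M=|\Delta\xi|$.

Thus the cone around the $\eta$-axis is strictly invariant and expanded by $\Pi$. The same holds for the cone around the $\xi$-axis and $\Pi^{-1}$. By the cone criterion, every compact invariant set in the boxes with $H\in I'$ is partially hyperbolic, with one-dimensional bundles $E^{ss}\oplus E^c\oplus E^{uu}$. This covers all the sets constructed below.

## 6. Proof of Theorem B

### 6.1. The integrable case

Suppose $\kappa\equiv0$, and take the height of Lemma 3(a). The function $h(us)$ is a first integral near the local invariant manifolds of $O$. Its only critical point is $O$, because $(u,s)\mapsto us$ is a submersion elsewhere. Extend it from $\Sigma^{out}$ by the flow, through a thin tube around $\gamma$. Since $h\circ G=h$, the extension agrees with $h(us)$ at $\Sigma^{in}$. This gives the first integral near $\Gamma$.

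Take $n=N$. Here $\hat g=0$. For each $(a_j)\in\{1,\dots,N\}^{\mathbb Z}$ and each $H\in I'$, the first equation of (7) with $H_j=H$ is the fixed point equation of a contraction of $[0,2]^{\mathbb Z}$ in the supremum norm. By uniqueness and compactness, its solution $(Q_j)$ depends continuously on $((a_j),H)$ in the product topology.

The map $((a_j),H)\mapsto\varepsilon(Q_0,Q_1,H)$ is injective, because the boxes are disjoint. It therefore conjugates $\sigma_N\times\mathrm{id}_{I'}$ to $\Pi$ on a compact invariant set. This proves (I).

The involution $R$ preserves $z$ and reverses the order of the passages near $O$. It therefore reverses itineraries. Using three letters, the periodic itineraries with period $1\,2\,3\cdots3$ give infinitely many non-symmetric periodic orbits.

### 6.2. Choosing the drifts

For §§6.2–6.4, suppose that the Taylor series of $\kappa$ is non-zero. Take the height of Lemma 3(b) and $n=4$.

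A *loop* is a word
$$0\,0\,1\,b_1\dots b_k\,1\,0\,0,\qquad k\geq0,\quad b_i\in\{1,2,3,4\}.$$
It describes a first return from $B_{00}$ to $B_{00}$. Since $v_{ab}=-v_{ba}$, its drift is $v_{1b_1}+v_{b_1b_2}+\dots+v_{b_k1}$.

The drifts of loops form an additive group $\mathcal D$: concatenating the closed paths $1\,b_1\dots b_k\,1$ adds drifts, and reversing a path changes the sign. Each element of $\mathcal D$ is the drift of infinitely many loops, because repeating the letter $1$ adds $v_{11}=0$.

Call a function $v$ *attracting on* a compact interval $J$ if $v'<0$ on $J$ and $v$ has a zero in the interior of $J$.

**Lemma 7.** *There are compact intervals $J\subset\operatorname{int}I'$ and $J'\subset\operatorname{int}J$, and functions $v_+,v_-,v_0\in\mathcal D$ attracting on $J$, such that $v_-<0<v_+$ on $J'$ and the zero of $v_0$ lies in $\operatorname{int}J'$.*

*Proof.* The group $\mathcal D$ contains $T_b=v_{12}+v_{2b}+v_{b1}$ for $b=3,4$. Suppose that $c_3T_3+c_4T_4=0$. By Lemma 5, this is a polynomial identity in independent variables $H,P_1,\dots,P_4$. Applying $\partial_{P_2}\partial_{P_b}$ gives
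$$c_b\,(\partial_p\partial_{p'}g_m)(P_2,P_b,H)=0,$$
so $c_b=0$ by (5).

Thus $T_3$ and $T_4$ are linearly independent analytic functions. Their Wronskian is non-zero at some $H_*\in\operatorname{int}I'$. Hence they have real linear combinations $\varphi,\psi$ with
$$\varphi(H_*)=0,\qquad\varphi'(H_*)=-1,\qquad\psi(H_*)=1.$$

Choose $J$ around $H_*$ on which $\varphi'<0$. For small $t>0$, the functions $\varphi+t\psi$, $\varphi-t\psi$ and $\varphi$ are attracting on $J$. They satisfy the remaining requirements on a small interval $J'$ around $H_*$.

All the requirements are $C^1$-open and are unchanged by multiplication by positive constants. Approximating the coefficients of $T_3,T_4$ by rationals and clearing denominators gives elements of $\mathcal D$. ∎

Fix $N$ distinct *contracting loops*, each with drift $v_+$ or $v_-$. They include a loop $w_+$ with drift $v_+$ and a loop $w_-$ with drift $v_-$. Fix also $N$ distinct *expanding loops* with drift $-v_0$, and call one of them $w_0$. All these choices are made before $\varepsilon$ is chosen.

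Let $\mathcal C=[-1,1]^2\times J\subset B_{00}$. Each chosen loop $w$ defines a branch $F_w:(\xi,\eta,H)\mapsto(\xi',\eta',H')$ of the first return map to $B_{00}$. Lemma 6 describes it in two ways:
$$\xi'=A_1,\quad \eta=A_2,\quad H'=H+\delta\,(v_w(H)+A_3),\qquad A_i=A_i(\xi,\eta',H),\tag{10}$$
$$\xi'=\tilde A_1,\quad \eta=\tilde A_2,\quad H=H'-\delta\,(v_w(H')+\tilde A_3),\qquad \tilde A_i=\tilde A_i(\xi,\eta',H').\tag{11}$$
After enlarging $\theta=\theta(\varepsilon)\to0$, all the $A_i$ and $\tilde A_i$ have $C^1$ norm less than $\theta$ on $\mathcal C$. We fix $\varepsilon$ so that $\theta$ and $\delta$ are small compared with the constants determined by $v_\pm$, $v_0$, $J$ and $J'$.

Lemma 6 gives these representations on a neighbourhood of $\mathcal C$. By the inverse function theorem they persist, with the same strict bounds, for the return maps of all vector fields $C^1$-close to $f$. The next two subsections use only (10), (11) and the disjointness of the domains of the branches. Their conclusions are therefore $C^1$-robust.

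### 6.3. The hyperbolic horseshoes

Put $\Xi=(\xi,H)$. Choose $\mu>0$ such that $v_\pm',v_0'\le-2\mu$ on $J$.

For a contracting loop, the map $H\mapsto H+\delta v_w(H)$ is increasing with slope at most $1-2\mu\delta$. It moves both ends of $J$ inwards by more than $\theta\delta$. So the map $(\Xi,\eta')\mapsto(\Xi',\eta)$ given by (10) sends $\mathcal C$ into its interior and satisfies
$$\max(|\Delta\Xi'|,|\Delta\eta|)\le\tau\max(|\Delta\Xi|,|\Delta\eta'|),\qquad\tau=1-\mu\delta<1.\tag{12}$$

For any bi-infinite sequence of contracting loops, the equations (10) thus define a contraction of $\mathcal C^{\mathbb Z}$. Exactly one orbit in $\mathcal C$ follows that sequence. Iterating (12) also gives:

$(*)$ Two orbits in $\mathcal C$ that follow the same contracting loops from time $-i$ to time $i$ differ at time $0$ by at most $\tau^i\operatorname{diam}\mathcal C$.

So the orbit depends continuously on the sequence. Distinct sequences give distinct orbits, because the boxes are disjoint. The resulting set $K_1$ is an $N$-horseshoe.

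Inequality (12) also holds for tangent vectors. It gives
$$\begin{aligned}|\Delta\Xi|\le|\Delta\eta|&\ \Longrightarrow\ \max(|\Delta\Xi'|,|\Delta\eta|)\le\tau|\Delta\eta'|,\\ |\Delta\eta'|\le|\Delta\Xi'|&\ \Longrightarrow\ \max(|\Delta\Xi'|,|\Delta\eta|)\le\tau|\Delta\Xi|.\end{aligned}$$
These are the cone conditions for uniform hyperbolicity with a one-dimensional unstable bundle. Hence $K_1$ has index $1$.

For an expanding loop, (11) reads $H=H'+\delta(v_0(H')-\tilde A_3)$. So $F_w^{-1}$ has the form just treated, with $\xi$ and $\eta$ exchanged. The expanding loops therefore give a hyperbolic $N$-horseshoe $K_2$ of index $2$, and $(*)$ holds for them as well.

By $(*)$, a point whose forward orbit stays in $\mathcal C$ and follows only contracting loops lies in $W^s(K_1)$. The analogous statements hold for backward orbits and for $K_2$.

### 6.4. The heterodimensional cycle

**A connection from $K_2$ to $K_1$.** Fix $H_0\in J$. We seek an orbit $(\xi_j,\eta_j,H_j)$ that follows $w_0$ at the steps $j<0$ and $w_+$ at the steps $j\ge0$.

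For $j\ge0$, use (10) to express $\xi_{j+1},\eta_j,H_{j+1}$. For $j<0$, use (11) to express $\xi_{j+1},\eta_j,H_j$. Every coordinate except $H_0$ is expressed exactly once. The system is a contraction of the space of sequences in $\mathcal C$ with the given $H_0$. Its fixed point is an orbit in $W^u(K_2)\cap W^s(K_1)$.

**A connection from $K_1$ to $K_2$.** Here the invariant manifolds of individual points are curves in a three-dimensional section, and we use the blender mechanism.

An *$s$-curve* is a graph $\xi\mapsto(\eta(\xi),H(\xi))$ over $[-1,1]$ such that
$$|\eta|\le1,\qquad\operatorname{Lip}\eta\le1,\qquad\operatorname{Lip}H\le\delta,\qquad H(0)\in J'.$$
We call $H(0)$ its *level*. As $\delta$ is small, every $s$-curve lies in $\mathcal C$.

An $s$-curve $(\eta'(\xi'),H'(\xi'))$ of level $l$ can be pulled back by any chosen loop $w$. Indeed, the equation
$$\xi'=\tilde A_1\big(\xi,\eta'(\xi'),H'(\xi')\big)$$
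has a unique solution $\xi'(\xi)$, with $|\xi'|\le\theta$ and $\operatorname{Lip}\xi'\le\theta$. Substituting it into (11) gives a graph that $F_w$ maps into the given curve. This graph satisfies
$$|\eta|\le\theta,\qquad\operatorname{Lip}\eta\le\theta,\qquad\operatorname{Lip}H\le3\theta\delta,\qquad\big|H(0)-l+\delta v_w(l)\big|\le3\theta\delta.\tag{13}$$
It is again an $s$-curve provided that its level lies in $J'$.

First take $w=w_0$. The new level is $l+\delta v_0(l)$, up to an error $3\theta\delta$. It lies in $J'$, because $v_0$ points strictly inwards at the ends of $J'$. So we can pull back indefinitely by $w_0$. By the Arzelà–Ascoli theorem, a subsequence of the resulting curves converges to an $s$-curve $Z_0$. All its points stay in $\mathcal C$ and follow $w_0$ for all positive time. Hence $Z_0\subset W^s(K_2)$.

Now define $Z_{i+1}$ inductively as a pull-back of $Z_i$. Use $w_-$ if the level of $Z_i$ is in the left half of $J'$, and $w_+$ otherwise. Since $v_-<0<v_+$ on $J'$, (13) shows that the level moves in the direction of the midpoint of $J'$, by an amount $O(\delta)$. So every $Z_i$ is an $s$-curve.

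The forward images of the $Z_i$ in $Z_0$ form a nested sequence of non-empty compact sets. A point of their intersection has a backward orbit in $\mathcal C$ that follows only $w_+$ and $w_-$. It lies in $W^u(K_1)\cap W^s(K_2)$. This proves (II).

### 6.5. Conclusion

The linearized return map of a symmetric periodic orbit is a $3\times3$ matrix conjugate to its inverse, so it is not hyperbolic. All periodic orbits of $K_1$ and $K_2$ are therefore non-symmetric.

The conclusions of (I) and (II) exclude each other. A first integral without critical points off $O$ gives every periodic orbit near $\Gamma$ a return map with multiplier $1$. If $f$ is analytic, then so is $\kappa$, and one of the two cases applies. This completes the proof of Theorem B. ∎

**Proof of Theorem A.** Apply Theorem B to an orbit provided by Lemma 2. Either case gives $N$-horseshoes and infinitely many non-symmetric periodic orbits. In case (I), one fixes the interval coordinate. ∎

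## 7. Proof of Theorem C

Use the $C^1$ coordinates of Lemma 1 and the height $h=q$. Equations (3) and (4), the first part of Lemma 6, and the estimates (8) and (9) need only that $G$ is $C^1$.

Take $n=2N$ and write $I'=[-3d,3d]$. Call $1,\dots,N$ *free letters* and $N+1,\dots,2N$ *control letters*. The letter $0$ is not used. A *segment* is a finite orbit of $\Pi$ in the boxes, with $H\in I'$. Choose $\varepsilon$ so that $\theta\ll d$.

**Comparison.** *If two segments pass through the same boxes and $\Delta H>8\theta$ at the start, then $\Delta H\ge-8\theta$ throughout.*

To see this, consider the first step with $\Delta H\ge0>\Delta H'$. By (8), $|\Delta H|$ and $|\Delta H'|$ are at most $\theta M$, so $M=|\Delta\xi|$ or $M=|\Delta\eta'|$. In the first case the difference lies in the $\xi$-cone. Then (9) gives $|\Delta H|\le8\theta$ at the start, a contradiction. In the second case the next difference lies in the $\eta$-cone, and (9) gives $|\Delta H|\le8\theta$ from then on.

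**Feeding letters.** A *$u$-curve* is a graph $\eta\mapsto(\xi,H)$ over $[-1,1]$ in a box, with $2\theta$-Lipschitz components. Its level is $H(0)$.

Take a $u$-curve in $B_{ab}$ with $H\in I'$, and any letter $c$. The image of the curve contains a $u$-curve in $B_{bc}$ whose level differs by $O(\theta)$. This follows from Lemma 6 by solving for $\eta$ as a $\theta$-Lipschitz function of $\eta'$, as in §6.4. We call this operation *feeding* the letter $c$.

Start from the curve $\xi=H=0$ in a box labelled by control letters. There are two cases.

*Case 1: every sequence of control letters keeps the curves in $|H|\le2d$.* Then every finite word in the control letters is realized by a segment. Let $K$ be the compact set of points whose full orbits use only control letters and have $|H|\le2d$. By compactness, the itinerary map sends $K$ onto the full $N$-shift.

*Case 2: some sequence leaves this range.* Then a segment with control letters runs from $H=0$ to $H=\pm2d+O(\theta)$, staying in $|H|\le2d+O(\theta)$. We take the sign to be $+$, the other case being the same with inequalities reversed. Delete the two endpoints of this *rising* segment and apply $G$. Since $G\Pi G=\Pi^{-1}$, the result is a *falling* segment with control letters, running from $2d+O(\theta)$ to $O(\theta)$.

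Take any $u$-curve with level in $[d/2,d]$, and feed it the letters of the rising segment. After two steps it lies in the first box of that segment. From then on, comparison keeps it above the segment up to an error $O(\theta)$. So its level reaches $d$ before the letters run out, and the curve stays in $I'$ until then. We stop at that moment. For a level in $[d,3d/2]$ we use the falling segment in the same way.

Thus a bounded number $\ell$ of control letters brings any level in $[d/2,3d/2]$ to $d+O(\theta)$. We may then feed an arbitrary free letter and repeat. So every finite sequence of free letters is realized by a segment with at most $\ell$ control letters between consecutive free letters.

Let $K$ consist of the points in boxes $B_{ab}$ with $a$ free whose full orbits stay in the boxes, have $H\in I'$, and never use more than $\ell$ consecutive control letters. This set is compact. It is invariant under the first return map to the boxes with $a$ free, and the return time is bounded. The sequence of free letters defines a continuous map from $K$ to $\{1,\dots,N\}^{\mathbb Z}$ that intertwines the return map with $\sigma_N$. Its image is dense and compact, so it is onto.

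In both cases partial hyperbolicity follows from (9). ∎
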